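# Correlators of logarithmic conformal field theories from arbitrary pivotal module categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fuchs, Schweigert and Yang used string nets to construct consistent systems of correlators, with boundaries and defects, from special symmetric Frobenius algebras in a modular fusion category. We remove both semisimplicity and specialness. For every pivotal finite tensor category we construct consistent correlators on all oriented world sheets, with arbitrary indecomposable pivotal module categories as phases and arbitrary module functors as defects. For modular categories the fields are the internal Homs and internal natural transformations proposed by Fuchs and Schweigert. We also prove that the system is determined by its disc correlators and the uniqueness of the vacuum.

## 1. Introduction

A consistent system of correlators assigns to each world sheet a conformal block, compatibly with mapping class groups and with sewing. The best previous results are the following.

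* For a modular **fusion** category $\mathcal C$, Fuchs, Schweigert and Yang [FSY1, Thm. 3.28] construct such a system with all boundaries and defects. The phases are **special** symmetric Frobenius algebras, as in [FRS]. By [FSY2], the correlator depends only on the string-net class of the defect network.
* For non-semisimple modular $\mathcal C$, Fuchs and Schweigert [FS2] proposed that every indecomposable **pivotal module category** defines a full theory, with boundary fields $\underline{\mathrm{Hom}}$ and defect fields $\underline{\mathrm{Nat}}$. They checked the genus-zero constraints.
* Woike [W, Thm. 5.5] constructs open-closed correlators in all genera for any modular $\mathcal C$. The input is a **special** symmetric Frobenius algebra, and there is one boundary condition and there are **no defects**. He also classifies the systems satisfying an additional bulk-boundary condition.
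* Hofer and Runkel [HR] include defects, assuming a suitable three-dimensional defect TFT. They verify the assumptions in the **Cardy case**.

Open correlators and correlators with singularities have also been constructed beyond finiteness or rigidity [Ye, MW]. We do not treat that direction.

**What is new.** Theorem A gives correlators in all genera, closed surfaces included, for all indecomposable pivotal module categories, all their boundary conditions, and all defects and junctions between them. It proves the existence of the theories proposed in [FS2]. It needs no semisimplicity, specialness, braiding or sphericality, and no restriction on the characteristic. Theorem B is a uniqueness theorem, the analogue with defects and without semisimplicity of [FFRS]. Section 9 gives pivotal module categories over modular categories that come from no special Frobenius algebra, so the result goes beyond [W] even without defects. Like the papers above, we treat the topological problem and not the analytic theory of conformal blocks.

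**The idea.** In [FSY1], specialness allows one to punch holes in a phase until only a $\mathcal C$-labelled graph remains. We use two other facts. First, if the boundary of a surface lies in the regular phase, every defect network on it is already a $\mathcal C$-string net. Second, a *projective* defect on a circle is always a retract of one in the regular phase, even when the identity defect is not. This suffices because left exact conformal blocks are determined by projective labels.

The description of fields as modules over a cylinder category is familiar in the semisimple case [FSY1, KH]. The use of projective labels follows [KL, MSWY].

## 2. Setting and results

### 2.1 Phases and defects

Let $\mathcal C$ be a pivotal finite tensor category over an algebraically closed field $k$. A *pivotal module category* is an exact left $\mathcal C$-module category together with a trivialization of its relative Serre functor as a module functor [Sc; Sh, Def. 3.11]. In particular $\underline{\mathrm{Hom}}(m,n)^\vee\cong\underline{\mathrm{Hom}}(n,m)$. We call the indecomposable ones *phases*.

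Phases, right exact module functors and module natural transformations form a pivotal bicategory $\mathcal B$ [Sc; FGJS, §5.4]. As usual we take it small and strictly pivotal. We compose 1-morphisms from left to right. If $o$ denotes the regular module, then
$$\mathcal B(o,o)=\mathcal C,\qquad \mathcal B(o,\mathcal M)=\mathcal M,\qquad nm^\vee=\underline{\mathrm{Hom}}(m,n).$$

We use the following standard facts [EGNO, Chs. 6–7]. Each $\mathcal B(a,a')$ is a nonzero finite abelian category. Each $\mathcal B(a,a)$ is a finite tensor category, so $1_a$ is simple and projective objects coincide with injective ones. Composition with a 1-morphism is exact and preserves projectives, because its adjoints are again such compositions.

### 2.2 String nets and world sheets

Surfaces are compact and oriented. A surface comes with finitely many disjoint circles and intervals in its boundary, its *gluing components*. Each is parametrized by a standard circle or interval $\ell$ of either orientation. The remaining boundary is *free*. Diffeomorphisms preserve orientations and parametrizations. A surface is *anchored* if each connected component contains a gluing component.

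A *world sheet* is a $\mathcal B$-coloured graph on a surface. Regions carry phases, edges carry 1-morphisms, and vertices carry 2-morphisms. The graph meets the boundary transversally, in the interior of the gluing components, and the free boundary has colour $o$. A physical boundary with boundary condition $m\in\mathcal M$ is represented by an $m$-labelled edge parallel to the free boundary. This is the complemented world sheet of [FSY1].

A world sheet induces a *datum* on each gluing component: finitely many labelled points, with phases between them. The string-net space $\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf b)$ is spanned by the world sheets with data $\mathbf b$, modulo the relations that hold in discs [FSY2]. The space $\mathrm{SN}_{\mathcal C}$ is defined in the same way using only the colour $o$. These spaces do not depend on which unlabelled, $o$-coloured parts of the boundary are declared free.

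The cylinder category $T(\ell)$ has data as objects and $\mathcal B$-string nets on $\ell\times[0,1]$ as morphisms. Orientation reversal gives $T(\bar\ell)=T(\ell)^{\mathrm{op}}$, written $b\mapsto\bar b$. We regard string-net spaces as contravariant in all data.

Write $[G]$ for the datum with one point labelled $G\in\mathcal B(a,a)$. A disc with this datum has string-net space $\mathrm{Hom}(G,1_a)$. Every datum is isomorphic to some $[G]$. For an interval, $T(\ell)\simeq\mathcal C$. For a circle, rotation gives $[GH]\cong[HG]$.

We use the excision theorem [FSY2, §3]. If $\Sigma'$ arises by sewing $\ell$ to $\bar\ell$ in $\Sigma$, then gluing graphs gives
$$\int^{b\in T(\ell)}\mathrm{SN}_{\mathcal B}(\Sigma;-,b,\bar b)\ \cong\ \mathrm{SN}_{\mathcal B}(\Sigma';-).\tag{2.1}$$
The same holds for $\mathcal C$. The inverse cuts a transversal representative, and moving part of a graph across the cut is exactly the coend relation. This proof applies unchanged to an arc whose ends have colours $a,a'$, with $\mathcal B(a,a')$ in place of $T(\ell)$. Cutting an annulus therefore gives, for a circle,
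$$T([G],[G'])=\int^{H\in\mathcal B(a,a')}\mathrm{Hom}(G,HG'H^\vee).\tag{2.2}$$
The composite of representatives $f$ and $f'$ is $(Hf'H^\vee)\circ f$.

### 2.3 Conformal blocks

The blocks depend only on $\mathcal C$. Let $\mathcal P(\ell)$ be the category of $o$-coloured data that have at least one point and only projective labels, with $\mathcal C$-string nets as morphisms. Let $\mathcal Z(\ell)$ be the category of linear functors from $\mathcal P(\ell)^{\mathrm{op}}$ to finite-dimensional vector spaces. We regard $\mathcal P(\ell)$ as a full subcategory of $\mathcal Z(\ell)$.

For an interval, $\mathcal Z(\ell)\simeq\mathcal C$. For a circle, $\mathcal Z(\ell)$ is the Drinfeld centre $Z(\mathcal C)$ [MSWY]. Indeed, let $L:\mathcal C\to Z(\mathcal C)$ be left adjoint to the forgetful functor. Then (2.2) identifies $\mathcal P(\ell)$ with the full subcategory of objects $LP$ with $P$ projective. An object $z\in Z(\mathcal C)$ corresponds to the functor $[P]\mapsto\mathrm{Hom}_{\mathcal C}(P,z)$. A cylinder morphism $P\to HQH^\vee$ acts through the half-braiding and evaluation, $HzH^\vee\cong zHH^\vee\to z$.

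Define $X^\dagger\in\mathcal Z(\bar\ell)$ by $X^\dagger(\bar p)=\mathrm{Hom}(X,p)$. Projectives and injectives coincide in $\mathcal Z(\ell)$, so this is the usual duality $\mathrm{Hom}_\Lambda(-,\Lambda)$ of a self-injective algebra $\Lambda$. It is exact, $X^{\dagger\dagger}=X$, and $p^\dagger=\bar p$.

For anchored $\Sigma$ and labels $X_i\in\mathcal Z(\ell_i)$, put
$$\mathrm{Bl}(\Sigma;X_1,\dots,X_n)=\mathrm{Nat}_{p_i\in\mathcal P(\ell_i)}\Big(\bigotimes_i X_i(p_i),\ \mathrm{SN}_{\mathcal C}(\Sigma;p_1,\dots,p_n)\Big).\tag{2.3}$$
This functor is *left exact*: it takes cokernels to kernels in each variable. It equals $\mathrm{SN}_{\mathcal C}$ on labels in $\mathcal P$. Every label has a presentation by objects of $\mathcal P$. Hence natural transformations between left exact functors extend uniquely from $\mathcal P$, and so do natural isomorphisms. For a cylinder,
$$\mathrm{Bl}(\ell\times[0,1];X,X')=\mathrm{Hom}(X',X^\dagger).\tag{2.4}$$

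By the main theorem of [MSWY], string nets with projective labels describe the Lyubashenko modular functor of $Z(\mathcal C)$. Formula (2.3) is their left exact extension, left exactness being the convention of [FSY1]. For modular $\mathcal C$ we have $Z(\mathcal C)\simeq\mathcal C^{\mathrm{rev}}\boxtimes\mathcal C$, the category combining left and right movers.

The remaining structure is forced, and we construct it below. Section 5 shows that gluing of string nets extends uniquely to dinatural *sewing maps*
$$s_X:\mathrm{Bl}(\Sigma;\mathbf Y,X,X^\dagger)\to\mathrm{Bl}(\Sigma';\mathbf Y).$$
Section 6 extends blocks and sewing maps to unanchored surfaces in the usual way, by inserting the vacuum.

### 2.4 The theorems

**Definition.** A *consistent system of correlators* consists of field objects $Fb\in\mathcal Z(\ell)$ for all data $b$, and vectors $\mathrm{Cor}(S)\in\mathrm{Bl}(\Sigma;F\mathbf b)$ for all world sheets $S$, with the following properties.

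* **(C1)** $\mathrm{Cor}(S)$ is a linear function of the class $[S]\in\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf b)$. It is multiplicative under disjoint union, and $\mathrm{Cor}(\gamma S)=\gamma_*\mathrm{Cor}(S)$ for every diffeomorphism $\gamma$.
* **(C2)** Under (2.4), the correlator of the cylinder $b\times[0,1]$ is an isomorphism $F\bar b\cong(Fb)^\dagger$.
* **(C3)** If $S'$ arises from $S$ by sewing circles or intervals with data $b,\bar b$, then $\mathrm{Cor}(S')=s_{Fb}\mathrm{Cor}(S)$, using the identification in (C2).

By (C1), $\mathrm{Cor}(S)$ is invariant under the stabilizer of $[S]$ in the mapping class group. This stabilizer contains the mapping class group of the world sheet used in [FSY1]. So these conditions include the consistency conditions of that paper.

Recall from [FS1] that $\underline{\mathrm{Nat}}(G,G')\in Z(\mathcal C)$ is defined by $\mathrm{Hom}(z,\underline{\mathrm{Nat}}(G,G'))=\mathrm{Hom}(z\triangleright G,G')$. We use "spherical" in the non-semisimple sense, which includes unimodularity. Modular categories are spherical.

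**Theorem A.** *Every pivotal finite tensor category $\mathcal C$ admits a consistent system of correlators $(F,\mathrm{Cor})$ on all world sheets, with these properties.*

1. *An interval with boundary conditions $m,n$ and composite defect $G$ has field object $\underline{\mathrm{Hom}}(m,G(n))$. The correlator of a disc whose gluing boundary is a nonempty union of intervals is its evaluation in $\mathcal B$.*
2. *A circle with composite defect $G:\mathcal M\to\mathcal M$ has field object $\underline{\mathrm{Nat}}(G,\mathrm{id}_{\mathcal M})^\vee$. If $\mathcal C$ is spherical, this is $\underline{\mathrm{Nat}}(\mathrm{id}_{\mathcal M},G)$.*
3. *The vacuum is unique in every phase $a$. That is, $\dim\mathrm{Bl}(D;Fe_a)=1$, where $D$ is the disc bounded by a gluing circle and $e_a$ is the empty datum of colour $a$.*
4. *The map $\mathrm{Cor}:\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf b)\to\mathrm{Bl}(\Sigma;F\mathbf b)$ is bijective if each component of $\Sigma$ carries a datum isomorphic to $[R]$ with $R$ projective.*

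**Theorem B.** *Let $(F',\mathrm{Cor}')$ be a consistent system satisfying (1) and (3). Then there are unique isomorphisms $r_b:F'b\to Fb$, equal to the identity on intervals, such that*
$$\mathrm{Cor}'(S)=\mathrm{Cor}(S)\circ(r_{b_1},\dots,r_{b_n})$$
*for every world sheet $S$.*

## 3. Fields and correlators

**Lemma 3.1.** *Suppose every component of $\Sigma$ has nonempty boundary and the data $\mathbf b$ are $o$-coloured. Then $\mathrm{SN}_{\mathcal C}(\Sigma;\mathbf b)\to\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf b)$ is bijective.*

*Proof.* Cut $\Sigma$ into discs along disjoint arcs ending at unlabelled boundary points. All endpoints have colour $o$. By (2.1), both spaces are coends over one copy of $\mathcal B(o,o)=\mathcal C$ for each arc. In both cases the integrand is the tensor product of the same Hom spaces of $\mathcal C$, one for each disc. The map in question is induced by the identity of this integrand. ∎

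The map in Lemma 3.1 is the inclusion of graphs, so it commutes with diffeomorphisms and gluing. We use it as an identification. In particular, $\mathcal P(\ell)$ is a full subcategory of $T(\ell)$.

**Lemma 3.2.** *Let $\ell$ be a circle, let $a,a'$ be phases, and let $R\in\mathcal B(a,a)$ be projective. Then $[R]$ is a retract of $[R']$ for some projective $R'\in\mathcal B(a',a')$.*

*Proof.* Choose $0\ne H\in\mathcal B(a',a)$. The evaluation $H^\vee H\to1_a$ is nonzero by the snake identity. It is therefore an epimorphism, since $1_a$ is simple. Thus $RH^\vee H\to R$ is an epimorphism, and it splits because $R$ is projective. Finally $[RH^\vee H]\cong[HRH^\vee]$, and $HRH^\vee$ is projective. ∎

**Lemma 3.3.** *For $p\in\mathcal P(\ell)$, the functors $G\mapsto T(p,[G])$ and $G\mapsto T([G],p)$ are exact and have finite-dimensional values.*

*Proof.* For an interval these are Hom functors of a projective and injective object of $\mathcal C$.

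For a circle, put $\mathcal E=\mathcal B(a,a)$. By Lemma 3.2 we may replace $p$ by $[R]$ with $R\in\mathcal E$ projective. The functor $\mathrm{Hom}(R,-)$ preserves coends, so (2.2) gives
$$T([R],[G])=\mathrm{Hom}_{\mathcal E}\Big(R,\int^{H\in\mathcal E}HGH^\vee\Big).$$
The coend is the central monad of $\mathcal E$ applied to $G$. It is exact in $G$: it is obtained by inserting $G$ into the fixed object $\int^H H\boxtimes H^\vee$ and applying the exact functor $\otimes:\mathcal E^{\boxtimes3}\to\mathcal E$. This proves the first claim. The second is the first for $\bar\ell$, because duality is exact. ∎

The same argument shows that $L$ is exact.

**The construction.** Define
$$Fb=T(-,b)\big|_{\mathcal P(\ell)}\in\mathcal Z(\ell).$$
For a world sheet $S$ on an anchored surface and $f_i\in(Fb_i)(p_i)=T(p_i,b_i)$, attach the cylinders $f_i$ to $S$ and set
$$\mathrm{Cor}(S)(f_1\otimes\dots\otimes f_n)=[S]\circ(f_1,\dots,f_n)\in\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf p)=\mathrm{SN}_{\mathcal C}(\Sigma;\mathbf p).\tag{3.1}$$
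This is natural in the $p_i$, so it defines an element of (2.3).

Condition (C1) for anchored surfaces is immediate from (3.1). Moreover, $F$ is a functor, $Fp=p$ for $p\in\mathcal P$, and $\mathrm{Cor}$ is natural in the data $b_i$.

For $V\in\mathcal C$ we have $F[V]=LV$ on a circle and $F[V]=V$ on an interval. An interval as in Theorem A(1) has composite label $nGm^\vee=\underline{\mathrm{Hom}}(m,G(n))$. For a disc with interval labels $V_i$, the block space is $\mathrm{Hom}_{\mathcal C}(V_1\cdots V_n,1)$, and (3.1) is the evaluation of $S$. This proves Theorem A(1).

**Lemma 3.4.** *Let $\Phi:T(\ell)^{\mathrm{op}}\to\mathrm{Vect}$ be linear, and suppose $G\mapsto\Phi[G]$ is left exact in each phase. Then the canonical map*
$$\Phi(b)\to\mathrm{Nat}(Fb,\Phi|_{\mathcal P(\ell)})$$
*is bijective for every $b$.*

*Proof.* By Yoneda it is bijective for $b\in\mathcal P(\ell)$, and hence for retracts of such data. By Lemma 3.2 this includes all $[R]$ with $R$ projective. For $b=[G]$ both sides are left exact in $G$, the right side by Lemma 3.3. Now use a projective presentation of $G$. ∎

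Apply Lemma 3.4 to $\Phi=T(-,q)$ with $q\in\mathcal P(\ell)$, which Lemma 3.3 permits. We obtain
$$(F\bar b)(\bar q)=T(b,q)\ \xrightarrow{\ \cong\ }\ \mathrm{Hom}(Fb,q),\qquad g\mapsto Fg.\tag{3.2}$$
Thus $F\bar b\cong(Fb)^\dagger$, naturally in $b$. By (3.1), the cylinder correlator sends $f\otimes g$ to $g\circ f$, so it is exactly this isomorphism. This proves (C2).

Next apply Lemma 3.4 to $\Phi=\mathrm{SN}_{\mathcal B}(D;-)$, for which $\Phi[G]=\mathrm{Hom}(G,1_a)$. It gives
$$\mathrm{Bl}(D;Fe_a)=\mathrm{End}(1_a)=k.$$
This proves Theorem A(3). The space is spanned by $\varepsilon_a=\mathrm{Cor}(D_a)$, where $D_a$ is the empty disc of colour $a$.

## 4. The effect of one projective label

We begin with a variant of the reduction of coends in [KL, §5.1].

**Lemma 4.1.** *Let $\mathcal P$ be a full subcategory of an essentially small linear category $\mathcal A$. Let $\Phi:\mathcal A^{\mathrm{op}}\times\mathcal A\to\mathrm{Vect}$ be bilinear. Suppose each $\Phi(-,y)$ is a direct sum of functors $\mathcal A(-,p)$ with $p\in\mathcal P$. Then*
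$$\int^{p\in\mathcal P}\Phi(p,p)\to\int^{x\in\mathcal A}\Phi(x,x)$$
*is bijective. Equivalently, dinatural families out of $\Phi$ extend uniquely from $\mathcal P$ to $\mathcal A$.*

*Proof.* By the hypothesis and the co-Yoneda lemma, the canonical map $\int^{p}\mathcal A(x,p)\otimes\Phi(p,y)\to\Phi(x,y)$ is bijective. Hence
$$\int^x\Phi(x,x)=\int^p\int^x\mathcal A(x,p)\otimes\Phi(p,x)=\int^p\Phi(p,p).\qquad∎$$

**Proposition 4.2.** *Let $\Sigma$ be connected, let $\ell_0\neq\ell$ be gluing components, and let $q\in\mathcal P(\ell_0)$. Fix arbitrary data $\mathbf b$, or arbitrary labels $\mathbf X$, on the other gluing components.*

* (a) *The functor $\mathrm{SN}_{\mathcal B}(\Sigma;q,-,\mathbf b)$ on $T(\ell)$ is represented by an object of $\mathcal P(\ell)$.*
* (b) *The map $\mathrm{Cor}:\mathrm{SN}_{\mathcal B}(\Sigma;q,b,\mathbf b)\to\mathrm{Bl}(\Sigma;q,Fb,F\mathbf b)$ is bijective for every $b$.*
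* (c) *The functor $\mathrm{Bl}(\Sigma;q,-,\mathbf X)$ on $\mathcal Z(\ell)$ is represented by an object of $\mathcal P(\ell)$.*

*Proof.* We may take $q=[Q]$ with $Q\in\mathcal C$ projective.

(a) First suppose that all boundary circles are gluing circles. We induct on their number, proving also that the spaces are finite-dimensional.

If $\ell_0$ is the only circle, cut $\Sigma$ into one disc. The space is a coend of $\mathrm{Hom}_{\mathcal C}(Qw,1)$, where $w$ is a word in the arc labels and their duals. This functor is exact in each occurrence of an arc label. By Lemma 4.1 we may restrict the arc labels to projectives. The coend is then a quotient of the value at a projective generator, so it is finite-dimensional.

For the inductive step, let $\Sigma_0$ be $\Sigma$ with $\ell$ capped by a disc. By finite-dimensionality there is an object $W(\mathbf b)\in\mathcal C$, functorial in $\mathbf b$, such that
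$$\mathrm{SN}_{\mathcal B}(\Sigma_0;[P],\mathbf b)=\mathrm{Hom}_{\mathcal C}(P,W(\mathbf b))$$
for all projective $P$. Choose an arc from $\ell_0$ to itself that cuts $\Sigma$ into an annulus containing $\ell$ and a copy of $\Sigma_0$ containing the point labelled $Q$. Since $VQ$ is projective for every $V\in\mathcal C$, excision and co-Yoneda give
$$\begin{aligned}\mathrm{SN}_{\mathcal B}(\Sigma;[Q],b,\mathbf b)&=\int^{V\in\mathcal C}T(b,[V])\otimes\mathrm{Hom}_{\mathcal C}(VQ,W(\mathbf b))\\&=T\big(b,[W(\mathbf b)Q^\vee]\big).\end{aligned}\tag{4.1}$$
This is natural in $b$ and $\mathbf b$. The object $W(\mathbf b)Q^\vee$ is projective, and the space is finite-dimensional by Lemma 3.3.

For general $\Sigma$, let $\Sigma^\bullet$ be the same surface with every boundary circle declared a gluing circle. A circle containing intervals with composite labels $V_1,\dots,V_r$ receives the datum $[V_1\cdots V_r]$, where $r=0$ is allowed. The string-net space is unchanged, and the circle containing $\ell_0$ still has a projective label. This proves (a) when $\ell$ is a circle.

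If $\ell$ is an interval with label $V$, its circle has datum $[VY]$ for a fixed $Y\in\mathcal C$. There are two cases.

* If this circle does not contain $\ell_0$, the functor is exact in $V$ by (4.1) and Lemma 3.3.
* If it contains $\ell_0$, then $Y$ is projective. So $V\mapsto VY$ takes short exact sequences to split ones, and the functor is again exact.

An exact functor from $\mathcal C^{\mathrm{op}}$ to finite-dimensional vector spaces is represented by an injective object, which is projective. This proves (a).

(b) By (a) and Lemma 3.3, Lemma 3.4 applies to each variable other than $q$. Apply it to these variables in turn. The resulting bijection is (3.1).

(c) First suppose that all boundary circles are gluing circles. Let $W(\mathbf X)\in\mathcal C$ represent $P\mapsto\mathrm{Bl}(\Sigma_0;[P],\mathbf X)$ on projectives. It is left exact in $\mathbf X$. Then
$$\mathrm{Bl}(\Sigma;[Q],X,\mathbf X)\cong\mathrm{Hom}_{Z(\mathcal C)}\big(X,L(W(\mathbf X)Q^\vee)\big).$$
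Indeed, both sides are left exact in $X$ and $\mathbf X$, and they agree naturally on $\mathcal P$ by (4.1). This proves (c) in this case.

For general $\Sigma$, give a circle with interval labels $V_1,\dots,V_r$ the label $L(V_1\cdots V_r)$. Call the resulting labels $\mathbf X^\bullet$. Then
$$\mathrm{Bl}(\Sigma;\mathbf X)\cong\mathrm{Bl}(\Sigma^\bullet;\mathbf X^\bullet).\tag{4.2}$$
Indeed, both sides are left exact. They agree on $\mathcal P$ by (b) for $\Sigma^\bullet$, or by Yoneda if there is only one boundary circle. Now (c) follows if $\ell$ is a circle. If $\ell$ is an interval, the two cases from (a) apply with $L(VY)$ in place of $[VY]$. ∎

Formula (4.2) is the prescription for the open sector in [FSY1].

Theorem A(4) follows from (b) and Lemma 3.2, since $\mathrm{Cor}$ is natural and bijectivity passes to retracts. For a component with only one gluing component, use Yoneda in place of (b).

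## 5. Sewing of anchored surfaces

**Proposition 5.1.** *Let $\Sigma'$ arise from $\Sigma$ by sewing $\ell$ to $\bar\ell$, and suppose $\Sigma'$ is anchored.*

* (a) *There is a unique family $s_X:\mathrm{Bl}(\Sigma;\mathbf Y,X,X^\dagger)\to\mathrm{Bl}(\Sigma';\mathbf Y)$ that is natural in $\mathbf Y$, dinatural in $X$, and equal to gluing of string nets on labels in $\mathcal P$. For $\mathbf Y$ in $\mathcal P$, it exhibits the target as the coend over $X$.*
* (b) *Two successive sewing maps commute, provided the final surface is anchored.*
* (c) *The correlators (3.1) satisfy (C3) for this sewing.*

*Proof.* Since $\Sigma'$ is anchored, one of $\ell,\bar\ell$ lies on a component of $\Sigma$ that contains an unsewn gluing component. By symmetry assume it is $\ell$. Give all unsewn gluing components labels $\mathbf q$ in $\mathcal P$.

By Proposition 4.2, Lemma 4.1 applies to both functors
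$$(b,b')\mapsto\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf q,b,\bar b'),\qquad (X,X')\mapsto\mathrm{Bl}(\Sigma;\mathbf q,X,X'^\dagger).$$
The other components of $\Sigma$ only contribute a vector space as a tensor factor. Together with excision and Lemma 3.1, this gives
$$\begin{aligned}\mathrm{Bl}(\Sigma';\mathbf q)&\cong\int^{b\in T(\ell)}\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf q,b,\bar b)\\&\cong\int^{p\in\mathcal P(\ell)}\mathrm{SN}_{\mathcal C}(\Sigma;\mathbf q,p,\bar p)\\&\cong\int^{X\in\mathcal Z(\ell)}\mathrm{Bl}(\Sigma;\mathbf q,X,X^\dagger).\end{aligned}$$

(a) These isomorphisms are natural in $\mathbf q$ and prove the claim for $\mathbf Y=\mathbf q$. Left exactness gives the unique extension to all $\mathbf Y$. By its characterization, $s_X$ depends only on $\mathcal C$.

(b) Both composites are natural in the unsewn labels, which we may take in $\mathcal P$. They are dinatural in the two sewn labels $X_1,X_2$. At least one of the four sewn gluing components shares a component of $\Sigma$ with an unsewn one. Say it belongs to the first pair. By Proposition 4.2(c) and Lemma 4.1, it suffices to compare the composites for $X_1\in\mathcal P$.

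Now every label outside the second pair lies in $\mathcal P$, and sewing only the second pair gives an anchored surface. So the same argument reduces us to $X_2\in\mathcal P$. There both composites are gluing of graphs.

(c) Evaluate both sides of (C3) on cylinders $f_i:q_i\to b_i$ at the unsewn components. By naturality, this reduces the claim to unsewn data $\mathbf q$ in $\mathcal P$. We must compare two maps
$$\mathrm{SN}_{\mathcal B}(\Sigma;\mathbf q,b,\bar b)\to\mathrm{SN}_{\mathcal C}(\Sigma';\mathbf q),$$
namely gluing and $s_{Fb}\circ\mathrm{Cor}$. The first is dinatural in $b$. So is the second, because $\mathrm{Cor}$ and (3.2) are natural and $s$ is dinatural. They agree for $b\in\mathcal P(\ell)$. By Lemma 4.1 they agree for all $b$. ∎

## 6. Components without gluing boundary

We use propagation of vacua, as in [TUY]. Let $\mathbf 1=\mathrm{SN}_{\mathcal C}(D;-)|_{\mathcal P}$, the unit object of $Z(\mathcal C)$. Then $\mathrm{Bl}(D;X)=\mathrm{Hom}(X,\mathbf 1)$.

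Let $\delta$ be a parametrized closed disc in the interior of an anchored surface $\Sigma$. Write $\Sigma\setminus\delta$ for the surface with its interior removed. Sewing in $\mathrm{id}_{\mathbf 1}\in\mathrm{Bl}(D;\mathbf 1)$ gives a map
$$\pi_\delta:\mathrm{Bl}(\Sigma\setminus\delta;\mathbf Y,\mathbf 1^\dagger)\to\mathrm{Bl}(\Sigma;\mathbf Y).$$
It is an isomorphism. For $\mathbf Y$ in $\mathcal P$ this follows from Proposition 5.1(a) and co-Yoneda, and in general from left exactness. By Proposition 5.1(b), these maps commute with each other and with sewing.

**Blocks.** Let $\Sigma$ be connected with no gluing boundary. For disjoint discs $\delta,\delta'$, the maps $\pi$ out of the blocks of $\Sigma\setminus(\delta\cup\delta')$ give an isomorphism
$$\mathrm{Bl}(\Sigma\setminus\delta;\mathbf 1^\dagger)\cong\mathrm{Bl}(\Sigma\setminus\delta';\mathbf 1^\dagger).$$
These isomorphisms satisfy the cocycle condition for three pairwise disjoint discs, because the maps $\pi$ commute.

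Any two discs are joined by a chain in which consecutive discs are disjoint; use small intermediate discs. The resulting isomorphism is independent of the chain. To see this, take a closed chain $(\delta_i)$. Just outside $\delta_i$ there is an arbitrarily small disc disjoint from $\delta_{i-1}$, $\delta_i$ and $\delta_{i+1}$. By the cocycle condition it may replace $\delta_i$. After making all discs small, choose a further disc disjoint from all of them. The cocycle condition with this disc shows that the composite around the chain is the identity.

Define $\mathrm{Bl}(\Sigma)$ to be this common space, with structure isomorphisms $\pi_\delta$. For disconnected surfaces take tensor products. Diffeomorphisms act by transport of structure. Those isotopic to the identity act trivially: an isotopy is a product of isotopies supported in small charts, and for each factor we can choose $\delta$ outside its support.

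**Sewing maps.** Suppose the sewn surface has unanchored components. Remove a disc from each of them, away from the seam. Use the sewing map of Proposition 5.1 and conjugate by the isomorphisms $\pi$.

Disjoint choices of discs give the same map, by Proposition 5.1(b). Any two choices are joined by a chain of such choices, so the map is well defined. The extended sewing maps are dinatural and commute with one another. Both properties reduce to Proposition 5.1 after removing discs away from all seams.

**Correlators.** Let $S$ be connected and unanchored. Choose a disc $\delta$ inside a region, say of colour $a$, and define
$$\mathrm{Cor}(S)=s_\delta\big(\mathrm{Cor}(S\setminus\delta)\otimes\varepsilon_a\big),\tag{6.1}$$
where $s_\delta$ is sewing along $\partial\delta$. For anchored $S$, the same formula holds by Proposition 5.1(c).

If $\delta'$ is disjoint from $\delta$ and has colour $a'$, both choices give
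$$s_\delta s_{\delta'}\big(\mathrm{Cor}(S\setminus(\delta\cup\delta'))\otimes\varepsilon_a\otimes\varepsilon_{a'}\big).$$
Thus (6.1) is independent of $\delta$, and hence covariant under diffeomorphisms. It respects any local relation, since $\delta$ can be chosen outside the disc of that relation. Extending multiplicatively gives (C1).

Finally, suppose that sewing $S$ along $\ell$ produces a connected unanchored world sheet $S'$. Choose $\delta$ away from the seam. Then
$$\mathrm{Cor}(S')=s_\delta s_\ell\big(\mathrm{Cor}(S\setminus\delta)\otimes\varepsilon_a\big)=s_\ell s_\delta\big(\mathrm{Cor}(S\setminus\delta)\otimes\varepsilon_a\big)=s_\ell\,\mathrm{Cor}(S).$$
The first and last equalities use Proposition 5.1(c) for the anchored surfaces underlying $S'\setminus\delta$ and $S$. This proves (C3) in all cases.

## 7. The defect fields

It remains to prove Theorem A(2). Let $z\in Z(\mathcal C)$. In each phase $a$, the half-braiding makes $z_a=z\triangleright-$ a module endofunctor. For $H\in\mathcal B(a,a')$, the module constraint $H(z\triangleright m)\cong z\triangleright H(m)$ is an isomorphism of module functors
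$$\sigma_H:z_aH\cong Hz_{a'}.$$
It is natural in $H$ and compatible with composition. For $a=a'=o$ it is the half-braiding of $z$.

Put $\hat z[G]=\mathrm{Hom}(G,z_a)$. Let $f:G\to HG'H^\vee$ act on $\varphi:G'\to z_{a'}$ by the composite
$$G\xrightarrow{f}HG'H^\vee\xrightarrow{\varphi}Hz_{a'}H^\vee\xrightarrow{\sigma_H^{-1}}z_aHH^\vee\xrightarrow{\mathrm{ev}}z_a.$$
Naturality of $\sigma$ shows that this action descends to the coend (2.2). Compatibility of $\sigma$ and of evaluation with composition shows that it is functorial. So $\hat z$ is a contravariant functor on $T(S^1)$.

It is left exact in $G$, and its restriction to $\mathcal P(S^1)$ is the object $z$ as described in §2.3. Lemma 3.4 therefore gives, naturally in $z$,
$$\begin{aligned}\mathrm{Hom}_{Z(\mathcal C)}(F[G],z)&\cong\mathrm{Hom}(G,z\triangleright\mathrm{id})\cong\mathrm{Hom}(z^\vee\triangleright G,\mathrm{id})\\&\cong\mathrm{Hom}_{Z(\mathcal C)}\big(\underline{\mathrm{Nat}}(G,\mathrm{id})^\vee,z\big).\end{aligned}$$
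Hence $F[G]\cong\underline{\mathrm{Nat}}(G,\mathrm{id})^\vee$.

We now use the following result [FS1; JY, Cor. 6.16].

> **(P)** If $\mathcal C$ is spherical and $\mathcal M,\mathcal N$ are pivotal $\mathcal C$-module categories, then $\mathrm{Fun}_{\mathcal C}(\mathcal M,\mathcal N)$ is a pivotal $Z(\mathcal C)$-module category.

The internal Hom of this module category is $\underline{\mathrm{Nat}}$. So for spherical $\mathcal C$ we have $\underline{\mathrm{Nat}}(G,\mathrm{id})^\vee\cong\underline{\mathrm{Nat}}(\mathrm{id},G)$. This completes the proof of Theorem A. ∎

## 8. Proof of Theorem B

We identify $F'\bar b$ with $(F'b)^\dagger$ using (C2). On intervals this identification is the same for both systems, since a strip is a disc. Put $r_b=\mathrm{id}$ on intervals.

**Step 1: the maps $r_b$.** Let $\ell$ be a circle, $q\in\mathcal P(\ell)$ and $g\in T(b,q)$. At the $q$-end of the cylinder choose a family $J$ of disjoint parametrized intervals. Require that their interiors cover the labelled points and that each contains such a point. Let $g^J$ be the world sheet in which these intervals are gluing components and the rest of that circle is free. Its block space for the primed system is $\mathrm{Hom}(F'b,q)$. Put
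$$u_J(g)=\mathrm{Cor}'(g^J):F'b\to q.$$

Suppose a morphism $h:q\to q'$ of $\mathcal P(\ell)$ is represented by a graph inside $J\times[0,1]$, and $J'\subset J$ is a family for $q'$. Then $(hg)^{J'}$ arises from $g^J$ by sewing on discs along data in $\mathcal P$. Their correlators are their string nets, by hypothesis (1). So (C3) gives
$$u_{J'}(hg)=h\circ u_J(g).$$
Take $h=\mathrm{id}$. Any two families for $q$ have a common refinement, so $u(g)=u_J(g)$ is independent of $J$. It follows that $u(hg)=h\circ u(g)$ whenever the graph of $h$ misses a segment $\{x\}\times[0,1]$.

Such morphisms generate $\mathcal P(\ell)$. They identify every object with a one-point datum. By (2.2) and Lemma 4.1, a morphism $[P]\to[Q]$ is a sum of morphisms represented by maps $P\to HQH^\vee$ with $H$ projective. Each summand factors through the three-point datum $(H,Q,H^\vee)$, and each of its two factors misses a vertical segment.

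Thus $u$ is natural in $q$. By (3.2) it is a morphism $(Fb)^\dagger\to(F'b)^\dagger$. So there is a unique $r_b:F'b\to Fb$ such that
$$\mathrm{Cor}'(g^J)=Fg\circ r_b=\mathrm{Cor}(g^J)\circ r_b.\tag{8.1}$$
This also proves the uniqueness assertion of the theorem.

**Step 2.** We claim that $\mathrm{Cor}'(S)=\mathrm{Cor}(S)\circ\mathbf r$ if $S$ is connected and has a gluing interval with datum in $\mathcal P$.

Induct on the number of gluing circles. If there are none, cut $S$ into discs along arcs ending on the free boundary, and use (1) and (C3).

Otherwise, choose an arc with both ends on the free boundary next to the given interval, cutting off an annulus around one gluing circle. By excision, Proposition 4.2(a) and Lemma 4.1, the class $[S]$ is a linear combination of world sheets whose datum on this arc lies in $\mathcal P$. Each is sewn from an annulus $g^J$ and a world sheet with one gluing circle fewer. Now use (8.1), the inductive hypothesis and (C3).

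**Step 3.** Put $i_b=r_{\bar b}^\dagger:Fb\to F'b$. We claim that, for connected $S$ with a gluing circle carrying the datum $b$,
$$\mathrm{Cor}'(S)\circ(i_b,\mathrm{id},\dots,\mathrm{id})=\mathrm{Cor}(S)\circ(\mathrm{id},\mathbf r).\tag{8.2}$$

Let $f\in T(p,b)$ with $p\in\mathcal P(\ell)$. Replace the $p$-end of this cylinder by a gluing interval, as in Step 1. By (8.1) for $\bar\ell$, its primed correlator is $i_b\circ Ff:p\to F'b$.

Sewing with such an annulus vector is precomposition with the corresponding morphism. Indeed, dinaturality reduces this statement to the identity of $p$, where it is gluing on an identity cylinder. Hence the sewn world sheet has primed correlator $\mathrm{Cor}'(S)\circ(i_b\circ Ff,\mathrm{id},\dots,\mathrm{id})$. By Step 2 this equals $\mathrm{Cor}(S)\circ(Ff,\mathbf r)$. The maps $Ff$ are all the maps $p\to Fb$, so (8.2) follows.

Apply (8.2) to $S=g^J$. It gives $Fg\circ r_b\circ i_b=Fg$. By (3.2), the maps $Fg$ include an embedding of $Fb$ into an injective object. Therefore
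$$r_b\circ i_b=\mathrm{id}.\tag{8.3}$$

**Step 4: the vacuum.** Write $e=e_a$ and $\varepsilon'_a=\mathrm{Cor}'(D_a)$. By (8.2) and (8.3),
$$\varepsilon_a'\circ i_e=\varepsilon_a=(\varepsilon_a\circ r_e)\circ i_e.$$
The space $\mathrm{Bl}(D;F'e)$ is one-dimensional and $\varepsilon_a\neq0$. Hence $\varepsilon'_a=\varepsilon_a\circ r_e$.

Now let $S$ be any connected world sheet, and choose a disc $\delta$ in a region of colour $a$. Using (C3), dinaturality, (8.2), and (C3) again, we obtain
$$\begin{aligned}\mathrm{Cor}'(S)&=s_\delta\big(\mathrm{Cor}'(S\setminus\delta)\otimes(\varepsilon_a\circ r_e)\big)\\&=s_\delta\big((\mathrm{Cor}'(S\setminus\delta)\circ i_{\bar e})\otimes\varepsilon_a\big)\\&=s_\delta\big(\mathrm{Cor}(S\setminus\delta)\otimes\varepsilon_a\big)\circ\mathbf r\\&=\mathrm{Cor}(S)\circ\mathbf r.\end{aligned}$$
By multiplicativity this holds for all $S$. For the cylinder $b\times[0,1]$ it says that $i_b\circ r_b=\mathrm{id}$. Together with (8.3), this shows that $r_b$ is an isomorphism. ∎

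## 9. Comparison with special Frobenius algebras

Let $A$ be a simple special symmetric Frobenius algebra, normalized by $\mu\circ\Delta=\mathrm{id}$. In the phase of $A$-modules, an $o$-coloured bubble bounded by the module $A$ has value $1$. Inserting enough such bubbles turns a world sheet into its defect network together with full Frobenius graphs. For fusion categories, (3.1) therefore reproduces the correlators of [FSY1]. The following phases cannot be reached in this way.

**Proposition 9.1.** *Let $\mathcal D$ be any non-semisimple modular category, and let $\mathcal C$ be the modular category $Z(\mathcal D)$. Then $\mathcal M=\mathcal D$ is an indecomposable pivotal $\mathcal C$-module category. It is not equivalent to the category of modules over any special Frobenius algebra in $\mathcal C$.*

*Proof.* Pivotality is (P) applied to the regular $\mathcal D$-module. By the double centralizer theorem [EGNO, §§7.12–7.13], $\mathcal M$ is indecomposable and $\mathcal B(\mathcal M,\mathcal M)\simeq\mathcal D\boxtimes\mathcal D$ as an abelian category. Here $X\boxtimes Y$ acts by $n\mapsto X\otimes n\otimes Y$.

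Suppose that $\mathcal M$ is the category of $A$-modules with $A$ special. Let $m\in\mathcal M$ correspond to $A$. The bimodule $A$ is a retract of $A\otimes A$, which says that $1_{\mathcal M}$ is a retract of $m^\vee m$.

Choose a nonzero projective $P\in\mathcal D$ and put $G=P\boxtimes1$. Then $G$ is a retract of $m^\vee(mG)$. The object $mG=P\otimes m$ is projective in $\mathcal M$. Hence $m^\vee(mG)$ is projective, and so is $G$. But
$$\mathrm{Hom}(P\boxtimes1,P\boxtimes-)=\mathrm{End}(P)\otimes\mathrm{Hom}_{\mathcal D}(1,-)$$
is not exact, because $\mathcal D$ is not semisimple. This is a contradiction. ∎

Theorem A thus gives open-closed theories in all genera in which no nonzero boundary algebra $\underline{\mathrm{Hom}}(m,m)$ is special. This does not conflict with the classification in [W], which imposes an additional bulk-boundary condition.

## References

* [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
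* [FFRS] J. Fjelstad, J. Fuchs, I. Runkel, C. Schweigert, *Uniqueness of open/closed rational CFT with given algebra of open states*, Adv. Theor. Math. Phys. 12 (2008).
* [FGJS] J. Fuchs, C. Galindo, D. Jaklitsch, C. Schweigert, *Spherical Morita contexts and relative Serre functors*, arXiv:2207.07031.
* [FRS] J. Fuchs, I. Runkel, C. Schweigert, *TFT construction of RCFT correlators I: Partition functions*, arXiv:hep-th/0204148.
* [FS1] J. Fuchs, C. Schweigert, *Internal natural transformations and Frobenius algebras in the Drinfeld center*, arXiv:2008.04199.
* [FS2] J. Fuchs, C. Schweigert, *Bulk from boundary in finite CFT by means of pivotal module categories*, arXiv:2012.10159.
* [FSY1] J. Fuchs, C. Schweigert, Y. Yang, *String-net Construction of RCFT Correlators*, SpringerBriefs in Mathematical Physics 45.
* [FSY2] J. Fuchs, C. Schweigert, Y. Yang, *String-net models for pivotal bicategories*, arXiv:2302.01468.
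* [HR] A. Hofer, I. Runkel, *Non-semisimple CFT/TFT correspondence I: General setup*, arXiv:2511.21231.
* [JY] D. Jaklitsch, H. Yadav, *⊗-Frobenius functors and exact module categories*, arXiv:2501.16978.
* [KH] A. King, L. Hardiman, *Modular invariants and NIM-reps*, arXiv:2603.20545.
* [KL] T. Kerler, V. Lyubashenko, *Non-Semisimple Topological Quantum Field Theories for 3-Manifolds with Corners*, Lecture Notes in Math. 1765.
* [MSWY] L. Müller, C. Schweigert, L. Woike, Y. Yang, *The Lyubashenko modular functor for Drinfeld centers via non-semisimple string-nets*, arXiv:2312.14010.
* [MW] L. Müller, L. Woike, *Modular functors with singularities from vertex operator algebras beyond rigidity and finiteness*, arXiv:2608.28579.
* [Sc] G. Schaumann, *Pivotal tricategories and a categorification of inner-product modules*, Algebr. Represent. Theory 18 (2015).
* [Sh] K. Shimizu, *Relative Serre functor for comodule algebras*, arXiv:1904.00376.
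* [TUY] A. Tsuchiya, K. Ueno, Y. Yamada, *Conformal field theory on universal family of stable curves with gauge symmetries*, Adv. Stud. Pure Math. 19 (1989).
* [W] L. Woike, *The construction of correlators in finite rigid logarithmic conformal field theory*, arXiv:2507.22841.
* [Ye] D. Yeral, *Open modular functors from non-finite tensor categories*, arXiv:2602.03519.
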